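\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4-1}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{When is a quantum heat engine too efficient to be classical?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Leggett-Garg inequality shows that the heating stroke of a two-level Otto engine can be nonclassical below a temperature $T_q$. Can the second law reveal quantum behavior above it? We derive stronger Leggett-Garg inequalities whose bound depends on the entropy production. They hold for classical Markov engines with any number of hidden, time-reversal-even states. We prove that the ordinary inequalities cease to be violated exactly at $T_q$, and that the entropy cost of a classical imitation diverges there. We determine this cost within a factor of two, and exactly to leading order at high temperature. The result is a new nonclassical phase, whose transition temperature grows without bound with the heating time. We further show that slowly heated engines with an arbitrary finite-dimensional working medium are nonclassical at every temperature.
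\end{abstract}

\maketitle

A heat engine that falls short of the Carnot efficiency produces entropy in its reservoirs. This accounting is the same for a steam turbine and for a quantum engine \cite{kos14}, spin versions of which now run in the laboratory \cite{pet19,kla19}. It is therefore not obvious how to tell the two apart. Some quantum machines deliver more power than stochastic \cite{uzd15} or noncontextual \cite{los20} models allow, or are more precise than their classical counterparts \cite{kal21,alm24}. Many have mean currents that a classical rate equation reproduces exactly \cite{gon19}. The two-level Otto engine of Ref.~\cite{fel00} is an extreme case. Its state remains diagonal in the energy basis, so that evidence of quantum behavior has to be sought in its temporal correlations.

The standard test for such correlations is the Leggett-Garg inequality (LGI) \cite{leg85,ema14,vit23}. Friedenberger and Lutz applied it to the Otto engine, with measurements at the beginning, middle and end of the heating stroke \cite{fri17}. They found a quantum phase bounded by a temperature $T_q$, an intermediate regime, and a classical phase at large internal friction, where heating is slow. LGIs have since been formulated for fluctuating work \cite{mil18}, and evaluated for other thermal devices \cite{zha20,cue25} and under energy constraints \cite{cha18}. In these tests the classical model may dissipate as much as it likes. Classical correlations are, however, known to have a thermodynamic price. Entropy production is bounded from below by the waiting-time statistics of a stationary signal \cite{ski21,azn26}, by correlation times \cite{dec23,die25,mae26}, and by the asymmetry of cross-correlations \cite{shi23,rau26,ma26}. Quantum coherence can generate such an asymmetry without dissipation \cite{vu24}.

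In the following, we build this price into the LGI. This requires bounds that hold away from stationarity and involve only the autocorrelation of one observable, for which the asymmetry vanishes. We first show that $T_q$ is the exact limit of the ordinary test, for any friction and any number of measurement times. We then identify a nonclassical phase above $T_q$, obtain its transition temperature, and construct a classical engine on the other side of the transition. We finally go beyond two-level systems.

\textit{Quantum Otto engine.} We use the model of Refs.~\cite{fel00,fri17}, with $\hbar=k_B=1$. A two-level system with Hamiltonian $H=\omega\sigma_z/2$ is (1) heated at frequency $\omega_2$ and temperature $T_h$ for a time $\tau_h$, (2) expanded to $\omega_1$ in a time $\tau_1$, (3) cooled at temperature $T_c$ for a time $\tau_c$, and (4) compressed in a time $\tau_2$. Internal friction raises the polarization $P=\langle\sigma_z\rangle/2$ by $\sigma^2/\tau_{1}$ in stroke (2) and by $\sigma^2/\tau_{2}$ in stroke (4). During heating, the master equation in the Heisenberg picture gives
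\begin{equation}
\dot\sigma_\pm=\left(\pm i\omega_2-\frac{\gamma}{2}\right)\sigma_\pm,\qquad
\dot\sigma_z=-\gamma\sigma_z-\gamma_0,
\label{bloch}
\end{equation}
with $\gamma=\gamma_0\coth(\omega_2/2T_h)$. Cooling is analogous, with rate $\gamma_c=\gamma_0\coth(\omega_1/2T_c)$. We take $\gamma_0<2\omega_2$.

For two times $t_i\ge t_j$ in the heating stroke, the symmetrized correlation function of $q=\sigma_x$ is $C_{ij}=C(t_i-t_j)$, where \cite{fri17}
\begin{equation}
C(t)=e^{-\gamma t/2}\cos(\omega_2t).
\label{corr}
\end{equation}
It is independent of the state, and weak measurements give access to it while the engine runs \cite{rus06}. Our second input is the entropy delivered to the reservoirs in one period of the limit cycle,
\begin{equation}
\Delta S=-\frac{Q_h}{T_h}-\frac{Q_c}{T_c}=\frac{Q_h}{T_c}(\eta_C-\eta).
\label{dS}
\end{equation}
Here $Q_h>0$ and $Q_c$ are the absorbed heats, $\eta=1+Q_c/Q_h$ is the efficiency, and $\eta_C=1-T_c/T_h$.

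\textit{Thermodynamic Leggett-Garg inequality.} If $q=\pm1$ has a definite value at all times and can be measured noninvasively, then \cite{leg85}
\begin{equation}
K_3=C_{21}+C_{32}-C_{31}\le1 .
\label{lgi}
\end{equation}
To bring in thermodynamics, we need a classical notion of heat. We use that of stochastic thermodynamics \cite{sei12}. A \emph{classical engine} is a Markov jump process in a periodic steady state, with any finite number of states $x$, all even under time reversal. Its rates $k_{xy}$ for jumps $x\to y$ obey local detailed balance with respect to the two reservoirs and are constant during heating. Energy levels and nonconservative forces are arbitrary, and the observable is any function $q_x=\pm1$. With probabilities $p_x$ and fluxes $F_{xy}=p_xk_{xy}$, entropy is produced at the rate
\begin{equation}
\dot\Sigma=\sum_{x<y}(F_{xy}-F_{yx})\ln\frac{F_{xy}}{F_{yx}}\ge0 .
\label{epr}
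\end{equation}
The entropy of the hidden states returns to its initial value after a cycle. The entropy produced in any part of the cycle is hence at most the measurable quantity $\Delta S$.

We call an engine \emph{nonclassical} if no classical engine has the same heats $Q_{h,c}$ and the same $C_{ij}$ during heating. Classical engines satisfy the following three bounds, which are proved in the Appendix.

First, let $t_1<t_2<t_3$ be equally spaced times in the heating stroke, and $\Sigma$ the entropy produced between $t_1$ and $t_2$. Then
\begin{equation}
\Sigma\ge\sum_\pm\frac{1\pm C_{21}}{2}\ln\frac{(1\pm C_{21})^2}{1\pm C_{21}\pm C_{32}+C_{31}} .
\label{three}
\end{equation}
When $C_{21}=C_{32}=C<1$, this yields the thermodynamic LGI
\begin{equation}
K_3\le1-(1-C)^2\exp\left(-\frac{2\Sigma}{1-C}\right).
\label{tlgi}
\end{equation}
It is strictly stronger than Eq.~\eqref{lgi}, which is its limit of infinite dissipation. In a test, $\Sigma$ may always be replaced by $\Delta S$. Suppose moreover that the correlations depend only on time differences and that the stroke contains $n+1$ measurement intervals. One of the first $n$ intervals produces at most $\Delta S/n$, and this smaller value may be used.

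Second, for equally spaced times $t_{-N},\dots,t_N$ in the stroke and real numbers $c_0,\dots,c_N$,
\begin{equation}
\sum_{j,k=0}^Nc_jc_k\,C_{j,-k}\ge-\frac{\|c\|^2}{2}\,\Sigma,\qquad
\|c\|=\sum_{j=1}^N|c_j| ,
\label{multi}
\end{equation}
where $\Sigma$ is produced between $t_{-N}$ and $t_0$. For $\Sigma=0$ this is the familiar reflection positivity of reversible Markov processes.

Third, suppose that $C_{ij}=C(t_i-t_j)$ throughout the stroke. Define the decay rate $a=-\dot C(0)$ and the Mori memory kernel $M$ \cite{mor65} by
\begin{equation}
\dot C(t)=-aC(t)-\int_0^tM(s)C(t-s)\,ds ,
\label{mori}
\end{equation}
and assume that $\Omega^2=M(0)=a^2-\ddot C(0)$ is positive. Then $\Omega<a$, and the entropy produced during heating obeys
\begin{equation}
\Sigma_h\ge\Omega\tau_h\artanh\frac{\Omega}{a}+\int_0^{\tau_h}(\tau_h-s)M(s)\,ds .
\label{cost}
\end{equation}
The first term is produced by the jumps that change $q$, and the second by the hidden jumps that do not. The first term remains a lower bound even if the rates vary continuously during heating.

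The idea of inferring dissipation from two successive jumps is due to Skinner and Dunkel \cite{ski21b}, and a three-point witness for stationary processes is discussed in Ref.~\cite{azn26}. The second term of Eq.~\eqref{cost} is related to the correlation-time bounds of Refs.~\cite{dec23,die25,mae26}. We will see that both terms are needed to reach the true cost.

\textit{Results and discussion.} For the correlation function \eqref{corr}, a Laplace transform of Eq.~\eqref{mori} gives $a=\gamma/2$ and $M(s)=\omega_2^2e^{-\gamma s/2}$. The ratio $r=\Omega/a=2\omega_2/\gamma$ decreases with $T_h$. It equals one at the temperature found in Ref.~\cite{fri17},
\begin{equation}
T_q=\frac{\omega_2}{2\coth^{-1}(2\omega_2/\gamma_0)} .
\label{Tq}
\end{equation}
For $T_h\ge T_q$ we introduce the two entropies
\begin{align}
\Sigma_-&=\omega_2\tau_h\artanh r+r^2\left(\frac{\gamma\tau_h}{2}-1+e^{-\gamma\tau_h/2}\right),\nonumber\\
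\Sigma_+&=2\omega_2\tau_h\artanh r .
\label{Spm}
\end{align}
The first is the right-hand side of Eq.~\eqref{cost}. The second is the entropy produced by an explicit four-state model with correlation function \eqref{corr}, given in the Appendix. Both diverge logarithmically at $T_q$.

Our main result is a phase diagram with three regimes.

i) $T_h<T_q$: \emph{no macrorealistic model exists.} Indeed, for spacing $t$ we have
\begin{equation}
K_3-1=(\omega_2^2-\gamma^2/4)\,t^2+O(t^3),
\end{equation}
so that Eq.~\eqref{lgi} is violated inside every heating stroke. The intermediate and classical regions found below $T_q$ in Ref.~\cite{fri17} thus stem from the choice $2t=\tau_h$.

ii) $T_h\ge T_q$ and $\Delta S<\Sigma_-$: \emph{the ordinary LGIs hold, but the engine is nonclassical.} No macrorealistic inequality for the two-time correlations of a fixed spin component is violated during heating. This is true for any direction of the spin and any number and spacing of the measurement times. Yet, by Eq.~\eqref{cost}, a classical engine with the correlations \eqref{corr} would deliver more entropy to the reservoirs than the real one does.

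iii) $T_h>T_q$ and $\Delta S>\Sigma_+$: \emph{a classical engine exists.} It has the correlations \eqref{corr} and the heats $Q_{h,c}$, and therefore also the same power and efficiency.

Nonclassicality is here decided by Eqs.~\eqref{corr} and \eqref{dS} alone, and does not rely on the phenomenological description of friction. The band $\Sigma_-\le\Delta S\le\Sigma_+$ remains undecided. Its relative width satisfies
\begin{equation}
1-\frac{\Sigma_-}{\Sigma_+}\le\min\left\{\frac12,\ \frac{r^2}{2}+\frac{1}{\gamma\tau_h}\right\}
\label{gap}
\end{equation}
and vanishes at high temperature. In that limit the smallest cost among models of all sizes is $4\omega_2^2\tau_h/\gamma$ to leading order, and each term of Eq.~\eqref{cost} supplies one half of it.

The phase boundary can be written in a form that extends Eq.~\eqref{Tq}. For $\kappa=1,2$, let
\begin{equation}
T^*_\kappa=\frac{\omega_2}{2\coth^{-1}\left[\dfrac{2\omega_2}{\gamma_0}\coth\dfrac{\Delta S}{\kappa\,\omega_2\tau_h}\right]},
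\label{Tstar}
\end{equation}
with $\Delta S$ taken at the operating point. By Eq.~\eqref{Spm}, the engine is nonclassical if $T_h<T^*_1$ and classical if $T_h>T^*_2$. Both temperatures exceed $T_q$, and reduce to it only for $\Delta S/\omega_2\tau_h\to\infty$. In particular, every engine with nonnegative work output is nonclassical for
\begin{equation}
T_h\le T_q\coth\frac{1}{2T_c\tau_h},
\label{univ}
\end{equation}
whatever its friction. For $T_c=1$, as in Ref.~\cite{fri17}, and $\tau_h=10$, this range extends beyond $20\,T_q$.

For slow heating the transition temperature is determined exactly. Let $\tau_h\to\infty$ with the other three strokes fixed, and assume that $Q_h$ has a positive limit for $T_h\to\infty$. The transition then occurs at $T_h=T^*[1+o(1)]$, where
\begin{equation}
T^*=\frac{4\omega_2^3\,T_c\,\tau_h}{\gamma_0\omega_1\left(1-e^{-\gamma_c\tau_c}\right)\left[\tanh\dfrac{\omega_1}{2T_c}+\dfrac{2\sigma^2}{\tau_1}\right]} .
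\label{slow}
\end{equation}
A long heating stroke thus enlarges the nonclassical region, in contrast to the conclusion of Ref.~\cite{fri17}. The reason is that the quantum system keeps precessing after it has thermalized, at no cost. A classical imitation must keep a current circulating through its hidden states, and pays for it until the stroke ends.

By Eq.~\eqref{dS}, the test is also a statement about performance. A classical engine with the correlations \eqref{corr} has efficiency
\begin{equation}
\eta\le\eta_C-\frac{T_c\,\Sigma_-}{Q_h},
\end{equation}
and in regime ii) the quantum engine exceeds this value. Slow operation is not required. A frictionless engine is nonclassical for \emph{all} stroke durations as soon as
\begin{equation}
\eta_C-\eta\le2\sqrt2\,T_c/\gamma .
\label{carnot}
\end{equation}

The effect is not special to two levels. Consider any finite-dimensional working medium with Hamiltonian $H$ during heating. Suppose that it relaxes to the Gibbs state under a Markovian master equation with quantum detailed balance, as in the standard weak-coupling limit \cite{ali76}. Let $q$ be any dichotomic observable with $[H,q]\ne0$. Equation \eqref{multi} then implies that, \emph{for all temperatures $T_h$ and $T_c$, the engine is nonclassical once $\tau_h$ exceeds a finite value}. The condition on $q$ is natural: if $q$ commutes with a nondegenerate $H$, its correlations are those of a classical Pauli master equation.

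We add three remarks on the scope of these results. First, regime ii) excludes fewer models than regime i). It does not exclude, for instance, hidden velocities that change sign under time reversal. Some such restriction is unavoidable, because a macrorealistic model exists for $T_h\ge T_q$. Second, regime iii) refers to the data \eqref{corr} and \eqref{dS}. Tests of measurement disturbance \cite{kof13,fri17b} use other data and address a different notion of classicality. Third, $T_h>T_q$ means $\gamma>2\omega_2$, which lies outside the weak-coupling limit. Equation \eqref{bloch} should there be read as describing an engineered reservoir, such as a stream of resonant thermal ancillas \cite{cic22}. The inequalities themselves assume nothing about the quantum dynamics.

\textit{Conclusions.} We have derived Leggett-Garg inequalities that take the entropy production of an engine into account. For the two-level Otto engine, the known temperature $T_q$ turns out to be the point at which a classical imitation becomes infinitely costly. Above it lies a phase in which the imitation is possible but dissipates more than the engine itself. We have bracketed the boundary of this phase for all parameters and located it exactly for slow heating. Detecting it requires only the heats and the correlation function of the usual test.

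\section*{Appendix}

\subsection{Inequalities for discrete measurement times}

Let the rates be constant on $[t_0-s,t_0+s]$, and let $\Sigma$ be the entropy produced in the first half of this interval. We use the standard expression of $\Sigma$ as a relative entropy \cite{sei12}. It compares the trajectories of the first half, read backwards, with those of a process started from $p(t_0)$ under the reversed protocol. For constant rates, that process is the engine itself in the second half. Conditioning on the common state at $t_0$ gives
\begin{equation}
\Sigma=\sum_xp_x(t_0)D_x,\qquad D_x=D(\mathcal P^-_x\|\mathcal P^+_x).
\label{pf}
\end{equation}
Here $\mathcal P^-_x$ is the distribution of the past, read backwards, and $\mathcal P^+_x$ that of the future, given the state $x$ at $t_0$. No stationarity is needed. By the Markov property, past and future are independent given $x$. We denote the average over $p_x(t_0)$ by a bar.

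To prove Eq.~\eqref{three}, we condition on the state at $t_2$. Let $\alpha^\pm_x$ be the conditional probability that $q(t_1)q(t_2)=\pm1$, and $\beta^\pm_x$ that of $q(t_2)q(t_3)=\pm1$. Then
\begin{equation}
\overline{\alpha^\pm}=\frac{1\pm C_{21}}{2},\quad
\overline{\alpha^\pm\beta^\pm}=\frac{1\pm C_{21}\pm C_{32}+C_{31}}{4}.
\end{equation}
Relative entropy decreases under coarse graining \cite{cov06}, so that $D_x\ge\sum_\pm\alpha^\pm_x\ln(\alpha^\pm_x/\beta^\pm_x)$. For either sign, the log-sum and Cauchy-Schwarz inequalities give
\begin{equation}
\overline{\alpha\ln\frac\alpha\beta}
=2\,\overline{\alpha\ln\frac{\alpha}{\sqrt{\alpha\beta}}}
\ge2\overline\alpha\ln\frac{\overline\alpha}{\overline{\sqrt{\alpha\beta}}}
\ge\overline\alpha\ln\frac{\overline\alpha^{\,2}}{\overline{\alpha\beta}} .
\end{equation}
Adding the two contributions yields Eq.~\eqref{three}.

For $C_{21}=C_{32}=C$, the denominators in Eq.~\eqref{three} are $(1\pm C)^2-\delta$, with $\delta=C^2-C_{31}$. The one with the lower sign equals $1-K_3$. If $\delta\le0$, Eq.~\eqref{tlgi} holds trivially. If $\delta>0$, the term with the upper sign is nonnegative, and dropping it gives Eq.~\eqref{tlgi}.

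To prove Eq.~\eqref{multi}, let $G^\pm_x$ be the mean of $\sum_{j=0}^Nc_jq(t_{\pm j})$ given $x$ at $t_0$. The terms $j=0$ cancel in $G^+_x-G^-_x$, and the remaining sum is bounded by $\|c\|$. Pinsker's inequality $\|\mathcal P^-_x-\mathcal P^+_x\|_1^2\le2D_x$ \cite{cov06} therefore gives $(G^+_x-G^-_x)^2\le2\|c\|^2D_x$. The left-hand side of Eq.~\eqref{multi} is
\begin{equation}
\overline{G^+G^-}\ge-\frac14\overline{(G^+-G^-)^2}\ge-\frac{\|c\|^2}{2}\Sigma .
\end{equation}

\subsection{Entropy cost of a correlation function}

We split Eq.~\eqref{epr} as $\dot\Sigma=\dot\Sigma_{\rm vis}+\dot\Sigma_{\rm hid}$, according to whether $q_x\neq q_y$ or $q_x=q_y$, and bound the two parts separately.

\textit{Visible jumps.} Fix a time $t$ inside the stroke at which $\dot\Sigma$ is finite. Define the fluxes out of and into $x$ that change $q$,
\begin{equation}
f_x=\sum_{y:\,q_y\ne q_x}F_{xy},\qquad g_x=\sum_{y:\,q_y\ne q_x}F_{yx}.
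\end{equation}
Since $\dot\Sigma$ is finite, $f_x$ and $g_x$ vanish together, and we omit such states. The probability that $q(t+\epsilon)\ne q(t)$ is $[1-C(\epsilon)]/2$. Hence $\sum_xf_x=\sum_xg_x=a/2$.

The probability that $q(t)$ differs from both $q(t-\epsilon)$ and $q(t+\epsilon)$ is $[1-2C(\epsilon)+C(2\epsilon)]/4$. By the Markov property it also equals $\epsilon^2\sum_xg_xf_x/p_x+o(\epsilon^2)$. Thus $\sum_xf_xg_x/p_x=\ddot C(0)/4$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\mu\equiv\sum_x\sqrt{f_xg_x}\le\frac12\sqrt{a^2-\Omega^2}.
\label{mu}
\end{equation}
In particular $a\ge\Omega>0$, so that $\mu>0$ and $\Omega<a$.

We write $f_x=m_xe^{\theta_x}$ and $g_x=m_xe^{-\theta_x}$. Then $\sum_xm_x=\mu$ and $\sum_xm_x\cosh\theta_x=a/2$. Each visible transition has two end points, and the log-sum inequality at each of them leads to
\begin{equation}
\dot\Sigma_{\rm vis}\ge\frac12\sum_x(f_x-g_x)\ln\frac{f_x}{g_x}=2\sum_xm_x\theta_x\sinh\theta_x .
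\end{equation}
As a function of $\cosh\theta$, the quantity $\theta\sinh\theta$ has the increasing derivative $1+\theta\coth\theta$ and is therefore convex. Defining $\vartheta\ge0$ by $\cosh\vartheta=a/2\mu$, we obtain from Jensen's inequality
\begin{equation}
\dot\Sigma_{\rm vis}\ge2\mu\,\vartheta\sinh\vartheta=a\,\vartheta\tanh\vartheta\ge\Omega\artanh\frac\Omega a .
\label{vis}
\end{equation}
The last step uses $\tanh\vartheta\ge\Omega/a$, which follows from Eq.~\eqref{mu}. Integration over the stroke gives the first term of Eq.~\eqref{cost}. Only continuity of the rates has been used.

\textit{Hidden jumps.} Let the stroke be $[0,\tau_h]$, with constant generator $(L\phi)_x=\sum_yk_{xy}(\phi_y-\phi_x)$, and write $\langle\phi\rangle_t=\sum_xp_x(t)\phi_x$. By assumption $\langle q\,e^{sL}q\rangle_t=C(s)$ for $0\le s\le\tau_h-t$. Differentiating at $s=0$ shows that $\ell(\phi)=\langle q\phi\rangle_t$ is independent of $t$ on the space $\mathcal K$ spanned by $q,Lq,L^2q,\dots$. Consequently,
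\begin{equation}
\langle L(q\phi)\rangle_t=0\quad\text{for all }\phi\in\mathcal K .
\label{null}
\end{equation}

On $\mathcal K$ we introduce the projector $\Pi\phi=\phi-\ell(\phi)q$ and the function $v=-\Pi Lq=-Lq-aq$. We decompose $e^{sL}q=C(s)q+\psi_s$, with $\psi_s=\Pi e^{sL}q$. Then $\dot\psi=\Pi L\psi-Cv$ and $\dot C=-aC+\ell(L\psi)$. Solving the first equation with $\psi_0=0$ and inserting the result into the second gives Eq.~\eqref{mori} with
\begin{equation}
M(s)=\ell\left(Le^{s\Pi L}v\right).
\end{equation}
This is the kernel of the main text, because Eq.~\eqref{mori} determines $M$ uniquely when $C(0)=1$.

We now choose the test function
\begin{equation}
u(t)=\int_0^{\tau_h-t}e^{s\Pi L}v\,ds\in\mathcal K .
\end{equation}
It satisfies $\ell(u)=0$, $\dot u=-\Pi Lu-v$ and $u(\tau_h)=0$. We set
\begin{align}
E&=\int_0^{\tau_h}\langle uv\rangle_t\,dt,\\
B&=\int_0^{\tau_h}\ell(Lu)\,dt=\int_0^{\tau_h}(\tau_h-s)M(s)\,ds .
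\end{align}
Consider the current
\begin{align}
J&=\sum_{x,y}F_{xy}\,\frac{q_x+q_y}{2}\,(u_y-u_x)\nonumber\\
&=\frac12\langle qLu+L(qu)-uLq\rangle_t ,
\end{align}
to which only hidden jumps contribute. By Eq.~\eqref{null} and $\ell(u)=0$, we have $J=[\ell(Lu)+\langle uv\rangle_t]/2$, so that $\int J\,dt=(B+E)/2$.

The mean square increment of $u$ per unit time is
\begin{align}
V&=\sum_{x,y}F_{xy}(u_y-u_x)^2=\langle L(u^2)-2uLu\rangle_t\nonumber\\
&=\frac{d}{dt}\langle u^2\rangle_t+2\langle uv\rangle_t .
\end{align}
The last line follows from the equation for $\dot u$ and from $\langle u\,\Pi Lu\rangle_t=\langle uLu\rangle_t$. Since $u(\tau_h)=0$, we find $0\le\int V\,dt\le2E$.

Each term of Eq.~\eqref{epr} is at least $2(F_{xy}-F_{yx})^2/(F_{xy}+F_{yx})$. The Cauchy-Schwarz inequality over hidden transitions and time therefore gives
\begin{equation}
\frac{(B+E)^2}{4}\le\frac{\Sigma_{\rm hid}}{2}\int_0^{\tau_h}V\,dt\le\Sigma_{\rm hid}\,E .
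\end{equation}
If $E>0$, then $\Sigma_{\rm hid}\ge(B+E)^2/4E\ge B$. If $E=0$, then $B=0$ and the same conclusion holds. The unknown quantity $E$ has dropped out, and Eq.~\eqref{cost} is proved.

\subsection{Classical models of the two-level engine}

Biased random walks on a ring are a standard model of noisy oscillations \cite{bar17}. For $T_h\ge T_q$, we take four equally populated states $j=0,\dots,3$, with rates for $j\to j\pm1$ and observable
\begin{equation}
k_\pm=\frac{\gamma}{4}\pm\frac{\omega_2}{2}\ge0,\qquad
q_j=\sqrt2\cos\left(\frac{\pi j}{2}+\frac\pi4\right).
\end{equation}
The function $e^{i\pi j/2}$ is an eigenfunction of $L$ with eigenvalue $i\omega_2-\gamma/2$. The correlation function of $q_j=\pm1$ is thus Eq.~\eqref{corr}. The entropy produced during heating is $\tau_h(k_+-k_-)\ln(k_+/k_-)=\Sigma_+$.

\textit{Ordinary LGIs.} Let $q$ be the spin component at an angle $\chi$ to the $z$ axis. The state in the limit cycle is diagonal. Equation \eqref{bloch} and the quantum regression theorem give, with $t=t_i-t_j$,
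\begin{align}
C_{ij}={}&\cos^2\!\chi\left[e^{-\gamma t}+4P(t_j)P_h^{eq}\left(1-e^{-\gamma t}\right)\right]\nonumber\\
&+\sin^2\!\chi\;C(t),
\end{align}
where $P_h^{eq}=-\gamma_0/2\gamma$. The bracket is the correlation function of the classical two-state process followed by the populations. Selecting that process with probability $\cos^2\chi$, and the ring otherwise, defines a single $\pm1$ process with all the correlations $C_{ij}$. No macrorealistic inequality for them can be violated, as stated in ii).

\textit{Full cycle.} Suppose that $\Delta S>\Sigma_+$. We give the ring states equal energies, drive the ring by a nonconservative force during heating, and freeze it otherwise. It then converts the work $T_h\Sigma_+$ into heat in the hot reservoir.

We add $n$ independent classical two-state Otto engines that do not affect $q$. Their gaps are $\epsilon_h=Q_h+T_h\Sigma_+$ during heating and $\epsilon_c=-Q_c$ during cooling. The condition $\Delta S>\Sigma_+$ reads $\epsilon_c/T_c>\epsilon_h/T_h>0$. The equilibrium excited population is hence larger at the hot reservoir, by some $\Delta p>0$. If deviations from equilibrium shrink by a factor $\xi$ in each isochore, each engine transfers the population $\Delta p\,(1-\xi)/(1+\xi)$ per cycle. We choose $n>1/\Delta p$, and $\xi\in(0,1)$ such that this population is $1/n$. The combined system absorbs the heats $\epsilon_h-T_h\Sigma_+=Q_h$ and $-\epsilon_c=Q_c$. This proves iii).

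\subsection{Transition temperature}

From Eq.~\eqref{Spm} we have $\Sigma_-\ge\Sigma_+/2$ and
\begin{equation}
\Sigma_+-\Sigma_-=\omega_2\tau_h(\artanh r-r)+r^2\left(1-e^{-\gamma\tau_h/2}\right).
\end{equation}
Equation \eqref{gap} follows with $r\le\artanh r\le r/(1-r^2)$.

Since $z\coth z$ increases for $z>0$, the damping rate obeys $\gamma(bT_q)\le b\gamma(T_q)=2b\omega_2$ for $b\ge1$. Hence $T_1^*\ge T_q\coth(\Delta S/\omega_2\tau_h)$. During heating, the polarization rises from a value of at least $-1/2$ towards $P_h^{eq}<0$, so that $Q_h<\omega_2/2$. Nonnegative work output means $-Q_c\le Q_h$. Thus $\Delta S<\omega_2/2T_c$, which proves Eq.~\eqref{univ}.

For $T_h\to\infty$, the polarization after heating tends to zero, uniformly in $\tau_h\ge1/\gamma_0$. Cooling then starts from $P=\sigma^2/\tau_1$, and $\Delta S$ tends to
\begin{equation}
\Delta S_\infty=\frac{\omega_1}{T_c}\left(1-e^{-\gamma_c\tau_c}\right)\left(\frac12\tanh\frac{\omega_1}{2T_c}+\frac{\sigma^2}{\tau_1}\right).
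\end{equation}
With the same uniformity, Eq.~\eqref{gap} and $\gamma\simeq2\gamma_0T_h/\omega_2$ give
\begin{equation}
\Sigma_\pm\simeq\frac{2\omega_2^3\tau_h}{\gamma_0T_h}=\Delta S_\infty\frac{T^*}{T_h}.
\end{equation}
For every $\varepsilon>0$ there is thus a temperature $T_0$, independent of $\tau_h$, above which both ratios $\Sigma_\pm/\Delta S$ lie strictly between $(1-\varepsilon)T^*/T_h$ and $(1+\varepsilon)T^*/T_h$. For $T_q\le T_h\le T_0$, the entropy $\Delta S$ is bounded, whereas $\Sigma_-\ge2\omega_2^2\tau_h/\gamma(T_0)$. For large $\tau_h$, the engine is therefore nonclassical at all $T_h\le(1-\varepsilon)T^*$ and classical at all $T_h\ge(1+\varepsilon)T^*$. This is Eq.~\eqref{slow}.

Finally, a frictionless engine has \cite{fel00}
\begin{equation}
\Delta S=A\,\Delta P^{eq}\,\frac{(1-e^{-\gamma_c\tau_c})(1-e^{-\gamma\tau_h})}{1-e^{-\gamma_c\tau_c-\gamma\tau_h}},
\end{equation}
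where $A=\omega_1/T_c-\omega_2/T_h=\omega_2(\eta_C-\eta)/T_c$ and
\begin{equation}
\Delta P^{eq}=\frac12\tanh\frac{\omega_1}{2T_c}-\frac12\tanh\frac{\omega_2}{2T_h}\le\frac A4 .
\end{equation}
Hence $\Delta S\le A^2\gamma\tau_h/4$. Comparison with $\Sigma_->2\omega_2^2\tau_h/\gamma$ gives Eq.~\eqref{carnot}.

\subsection{Arbitrary working medium}

Let $\rho_h$ be the Gibbs state at $T_h$ and $(X,Y)=\tr(\rho_hX^\dagger Y)$. Quantum detailed balance means that the Heisenberg generator is $\mathcal L=i[H,\cdot]+\mathcal D$, where $\mathcal D$ is self-adjoint for this scalar product and commutes with the self-adjoint map $[H,\cdot]$ \cite{ali76}. We may thus expand $q=\sum_\lambda q_\lambda$ in orthogonal eigenvectors of $\mathcal L$, with $[H,q_\lambda]=(\mathrm{Im}\,\lambda)\,q_\lambda$. The equilibrium correlation function is
\begin{equation}
C^{eq}(t)=\mathrm{Re}\,(q,e^{t\mathcal L}q)=\sum_\lambda(q_\lambda,q_\lambda)\,\mathrm{Re}\,e^{\lambda t}.
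\end{equation}
Since $[H,q]\ne0$, at least one nonreal $\lambda$ contributes. We fix a spacing $t$ for which $z_0=e^{\lambda t}$ is not real. Then $C^{eq}(nt)=\sum_{z\in Z}w_zz^n$, where the finite set $Z$ contains $z_0$ and is closed under complex conjugation, and $w_z=w_{z^*}>0$.

Let $R(z)=\sum_{j=0}^Nc_jz^j$ be the Lagrange polynomial that equals $i$ at $z_0$, $-i$ at $z_0^*$, and zero on the rest of $Z$. It has real coefficients and is not constant, and
\begin{equation}
\sum_{j,k}c_jc_k\,C^{eq}\big((j+k)t\big)=\sum_{z\in Z}w_zR(z)^2=-2w_{z_0}.
\end{equation}
In the running engine, $C_{ij}=\mathrm{Re}\tr[\rho(t_j)\,q\,e^{(t_i-t_j)\mathcal L}q]$ differs from its equilibrium value by at most $\|\rho(t_j)-\rho_h\|_1$. In finite dimension this distance tends to zero uniformly in the initial state. After some time $t_r$, independent of $\tau_h$, the left-hand side of Eq.~\eqref{multi} is therefore at most $-w_{z_0}$. Applying Eq.~\eqref{multi} to successive intervals of length $Nt$, we find for any classical engine with these correlations
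\begin{equation}
\Sigma_h\ge\frac{2w_{z_0}}{\|c\|^2}\left(\frac{\tau_h-t_r}{Nt}-2\right).
\end{equation}
The quantum engine has $\Delta S\le2\|H\|/T_h+2\|H_c\|/T_c$ for all $\tau_h$, where $H_c$ is its Hamiltonian during cooling. The requirement $\Sigma_h\le\Delta S$ hence fails for large $\tau_h$.

\end{document}
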